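\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\Ish}{Ish}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{A short proof of the flag-accuracy of type $B$ Shi descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The type $B$ Shi descendants of Tran and Tsujie (2023) interpolate between the Shi and Ish arrangements of type $B$. Their main theorem says that the cones over these arrangements are flag-accurate, gives the exponents, and decides which cones are supersolvable. We give a short elementary proof. One application of Saito's criterion shows that all the cones are free, with no induction and no appeal to the freeness of the Shi arrangement. The derivations extend Suyama's basis for the Shi arrangement, and they are independent because their coefficient matrix is triangular at one integer point.
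\end{abstract}

\tableofcontents

\section{Introduction}

Let $x_1,\dots,x_\ell$ be the coordinates of $\R^\ell$. The \textbf{Shi arrangement} \cite{Shi86} and the \textbf{Ish arrangement} \cite{Arms13} of type $A$ both contain the hyperplanes $x_i=x_j$. For $i<j$, the first also contains $x_i-x_j=1$ and the second $x_1-x_j=i$. Their cones are free with the same exponents \cite{Atha98,AST17}. Armstrong and Rhoades \cite{AR12} asked for Ish arrangements of other types, and Tran and Tsujie \cite{TT} found one in type $B$, as part of a family that also contains the type $B$ Shi arrangement. The aim of this paper is a simpler proof of their theorem on that family.

\textbf{Notation.} We write $[a,b]$ for the set of integers $n$ with $a\le n\le b$, which is empty if $a>b$. In a multiset, $e^d$ stands for $d$ copies of $e$. The degree of a polynomial is its total degree. Statement numbers in \cite{TT}, and our comments on its proofs, refer only to the arXiv version of April 2023.

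\subsection{Type $B$ Shi descendants}

Fix integers $m\ge1$, $1\le k\le\ell$ and $0\le p\le\ell$. For $1\le i\le \ell$ put
\[
v\coloneqq\ell+1-k,\qquad M_i\coloneqq m+\ell-\max\{i,v\},\qquad
N_i\coloneqq\begin{cases}[1-M_i,M_i]&(i\le p),\\ [-M_i,M_i]&(i>p).\end{cases}
\]
With $M\coloneqq m+k-1$ we have $M=M_1=\dots=M_v>M_{v+1}>\dots>M_\ell\ge1$. Hence every $N_i$ contains $0$, and
\begin{equation}\label{eq:nest}
N_i\cup(-N_i)\subseteq N_j\qquad\text{whenever } i>\max\{j,v\}.
\end{equation}

\begin{definition}[{\cite[Definition 1.7]{TT}}]
The \textbf{type $B$ Shi descendant} $\B^{p,k}_\ell(m)$ has the hyperplanes
\begin{align*}
x_i\pm x_j&=0\quad(1\le i<j\le\ell),\\
x_i\pm x_j&=1\quad(1\le i<j\le v),\\
x_i&=c\quad(1\le i\le\ell,\ c\in N_i).
\end{align*}
\end{definition}

Here is the result to be proved. Its terms are recalled in \S\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.8]{TT}}]\label{thm:main}
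For all $m\ge1$, $1\le k\le\ell$ and $0\le p\le\ell$, the cone $\cc\B^{p,k}_\ell(m)$ is flag-accurate, and
\[
\exp(\cc\B^{p,k}_\ell(m))=\{1,(2m+2\ell-2)^p,(2m+2\ell-1)^{\ell-p}\}.
\]
It is supersolvable if and only if $k=\ell$.
\end{theorem}

For example, $\Shi(B_\ell)=\B^{\ell,1}_\ell(1)$ and $\Ish(B_\ell)=\B^{\ell,\ell}_\ell(1)$ have free cones with exponents $\{1,(2\ell)^\ell\}$.

The proof in \cite{TT} treats $k=1$ by a double induction with the addition-deletion theorem. It reaches the other values of $k$ through modular coatoms, which come from simplicial vertices of vertex-weighted digraphs. As written, the induction \cite[Theorem 3.12]{TT} lacks a starting point: the case $p=\ell-1$ is deduced from $p=\ell$, and the case $p=\ell$ from $p=\ell-1$. It can be repaired by starting from $\Shi(B_\ell)$ and raising $m$ along a second addition-deletion chain, that of \cite[Theorem 5.1]{TT}. This requires a separate proof that $\cc\Shi(B_\ell)$ is free.

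That fact is due to Yoshinaga \cite{Yo04}. Suyama \cite{Su12} constructed explicit derivations for $\cc\Shi(B_\ell)$ and used Yoshinaga's theorem to show that they form a basis. Bases for extended Shi arrangements, including type $B$, were recently obtained from Catalan bases by Wang \cite{Wa26}, Suyama \cite{Su26}, and Kawanoue and Kobayashi \cite{KK26}. The last of these papers is the closest to ours. It applies Saito's criterion after factoring the coefficient matrix by Newton interpolation and passing to leading terms.

\subsection{An explicit basis}

We treat all the descendants at once. Let $R\coloneqq\R[x_1,\dots,x_\ell]$. For each $P\in R[t]$ there is an odd polynomial $\Sigma P\in R[t]$ (Lemma \ref{lem:sum}) with
\begin{equation}\label{eq:sum}
(\Sigma P)(n)=\sum_{s=1-n}^{n}\frac{P(s)}{2s-1}\qquad(n=0,1,2,\dots).
\end{equation}

\begin{definition}\label{def:F}
For $1\le r\le v$, let $F_r\coloneqq\Sigma P_r$, where
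\[
P_r(t)\coloneqq\prod_{c\in N_r\setminus\{M\}}(t+c)\ \prod_{j\le v}(t-x_j)\ \prod_{j<r}(t+x_j-1)\prod_{r<j\le v}(t+x_j).
\]
For $v<r\le\ell$, let
\[
F_r(t)\coloneqq\prod_{c\in N_r\setminus(-N_r)}(x_r-c)\prod_{c\in N_r\cap(-N_r)}(t-c)\ \prod_{j<r}(t^2-x_j^2).
\]
\end{definition}

Every $F_r$ is odd in $t$. Since $\Sigma$ does not raise degrees, counting factors shows that $F_r$ has degree at most
\[
d_r\coloneqq|N_r|+2\max\{r,v\}-2=\begin{cases}2m+2\ell-2&(r\le p),\\ 2m+2\ell-1&(r>p).\end{cases}
\]

\begin{theorem}\label{thm:basis}
Put $f_{ir}\coloneqq F_r(x_i)\in R$. The derivations
\[
\theta_0\coloneqq z\frac{\partial}{\partial z}+\sum_{i=1}^\ell x_i\frac{\partial}{\partial x_i},\qquad
\theta_r\coloneqq\sum_{i=1}^\ell z^{d_r}f_{ir}(x/z)\frac{\partial}{\partial x_i}\quad(1\le r\le\ell)
\]
form a basis of $D(\cc\B^{p,k}_\ell(m))$. Thus the cone is free with exponents $\{1,d_1,\dots,d_\ell\}$.
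\end{theorem}

The proof consists of reading off the roots of $P_r$. It replaces the separate treatment of $\Shi(B_\ell)$, both addition-deletion chains, and the transfer from $k=1$ to general $k$. Theorem \ref{thm:main} then follows by restricting to one hyperplane and counting the hyperplanes through a flat of codimension two. The only results we quote are Saito's criterion and the formula for the exponents of a supersolvable arrangement.

Several ingredients are borrowed. For $\Shi(B_\ell)$, the $\theta_r$ are Suyama's derivations up to sign, and Lemma \ref{lem:sum} is essentially in \cite[\S2]{Su12}; see \cite{SY21} for discrete integrals in type $A$. The nonconstant roots of $P_r$, and their use in checking tangency, appear in \cite[\S\S3.1--3.2]{KK26}. The $F_r$ with $r>v$ adapt \cite[Theorem 1.4]{AST17} and \cite[Theorem 4.3]{TT}. In \S\ref{subsec:main}, the restrictions for $k=1$ and the chain for $k=\ell$ are those of \cite{TT}, and the final count extends the rank three count of \cite[Proposition 3.13]{TT}. What we add is the extension of the basis to all $m,p,k$, and the proof of independence by evaluation at one point (Proposition \ref{prop:indep}).

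\section{Preliminaries}\label{sec:prelim}

\subsection{Free arrangements}

We follow \cite{OT92}. The \textbf{cone} $\cc\B$ over an affine arrangement $\B$ in $\R^\ell$ is the arrangement in $\R^{\ell+1}$ formed by $H_\infty\coloneqq\{z=0\}$ and one hyperplane $\sum a_ix_i=cz$ for each hyperplane $\sum a_ix_i=c$ of $\B$. A \textbf{flat} is a nonempty intersection of hyperplanes. The \textbf{restriction} $\B^X$ to a flat $X$ consists of the hyperplanes of $X$ of the form $X\cap H$ with $H\in\B$. For $H\in\B$, the restriction of $\cc\B$ to the hyperplane corresponding to $H$ is $\cc(\B^H)$.

Let $\A$ be an arrangement of linear hyperplanes $H=\ker\alpha_H$ in $\R^n$ whose intersection is $\{0\}$. All our cones are of this kind. Let $S$ be the ring of polynomials on $\R^n$, and let $D(\A)$ be the $S$-module of derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\A$. If $D(\A)$ has a basis, $\A$ is called \textbf{free}. The degrees of the coefficients in a homogeneous basis then form the multiset $\exp(\A)$ of \textbf{exponents}.

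\begin{theorem}[Saito's criterion {\cite[Theorems 4.19 and 4.23]{OT92}}]\label{thm:saito}
If $n$ homogeneous elements of $D(\A)$ are linearly independent over $S$ and their degrees add up to $|\A|$, then they form a basis of $D(\A)$.
\end{theorem}

\begin{definition}[{\cite[Definition 1.1]{MRT}}]
Suppose $\A$ is free with exponents $e_1\le\dots\le e_n$. It is \textbf{flag-accurate} if it has flats $X_1\subseteq\dots\subseteq X_n$ with $\dim X_i=i$ such that each $\A^{X_i}$ is free with exponents $e_1,\dots,e_i$.
\end{definition}

\subsection{Supersolvable arrangements}

The \textbf{rank} of a subarrangement of $\A$ is the codimension of the intersection of its members.

\begin{definition}
An \textbf{M-chain} is a chain $\varnothing=\A_0\subseteq\dots\subseteq\A_n=\A$ such that $\A_i$ has rank $i$, and the intersection of any two distinct members of $\A_{i+1}\setminus\A_i$ lies in a member of $\A_i$. If there is an M-chain, $\A$ is called \textbf{supersolvable}.
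\end{definition}

\begin{theorem}[{\cite[Theorem 4.2]{JT84}}]\label{thm:JT}
An arrangement with an M-chain is free, with exponents $|\A_i\setminus\A_{i-1}|$ for $1\le i\le n$.
\end{theorem}

\subsection{Discrete integrals}

\begin{lemma}\label{lem:sum}
For each $P\in R[t]$ there is a polynomial $F=\Sigma P\in R[t]$, odd in $t$ and of degree at most $\deg P$, which satisfies \eqref{eq:sum} and
\begin{equation}\label{eq:diff}
(2t-1)\bigl(F(t)+F(1-t)\bigr)=P(t)-P(1-t).
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:diff} vanishes at $t=1/2$. So it equals $(2t-1)G(t)$ for some $G\in R[t]$, with $\deg G<\deg P$ and $G(1-t)=G(t)$. As $1^a+\dots+n^a$ is a polynomial in $n$ of degree $a+1$, there is $F\in R[t]$ of degree at most $\deg P$ with $F(0)=0$ and $F(t)-F(t-1)=G(t)$. For every integer $n\ge0$,
\[
F(n)=\sum_{s=1}^nG(s)=\sum_{s=1}^nG(1-s)=-F(-n).
\]
The first equality gives \eqref{eq:sum}. The whole line shows that $F$ is odd, and \eqref{eq:diff} follows.
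\end{proof}

\section{Type $B$ Shi descendants}

In this section $\B\coloneqq\B^{p,k}_\ell(m)$. For $r\le v$, the roots of the first product in $P_r$ are the elements of $[1-M,M-1]$, together with $M$ if $r>p$.

\subsection{Proof of Theorem \ref{thm:basis}}

\begin{proposition}\label{prop:tangent}
The derivations $\theta_1,\dots,\theta_\ell$ lie in $D(\cc\B)$.
\end{proposition}

\begin{proof}
Since $\theta_r(z)=0$, we must show that $\sum a_iF_r(x_i)$ vanishes on each hyperplane $H=\{\sum a_ix_i=c\}$ of $\B$. For $H=\{x_i\pm x_j=0\}$ this holds because $F_r$ is odd.

Suppose $r>v$. Then $F_r(x_i)=0$ for all $i<r$, which settles $x_i\pm x_j=1$, and also $x_i=c$ for $i<r$. For $i\ge r$ and $c\in N_i$, the polynomial $F_r(x_i)$ has the factor $x_i-c$. This is clear if $i=r$, and follows from \eqref{eq:nest} if $i>r$.

Now suppose $r\le v$. All the equalities below are on $H$.

Case 1: $H=\{x_i\pm x_j=1\}$ with $i<j\le v$. By oddness and \eqref{eq:diff},
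\[
(2x_i-1)\bigl(F_r(x_i)\pm F_r(x_j)\bigr)=P_r(x_i)-P_r(1-x_i).
\]
Clearly $x_i$ is a root of $P_r$, and so is $1-x_i$ if $i<r$. If $i\ge r$, then $j>r$, so both $x_j$ and $-x_j$ are roots, and one of them equals $1-x_i$. Hence the right side is zero. We may cancel $2x_i-1$, which is a nonzero polynomial on $H$.

Case 2: $H=\{x_i=c\}$ with $c\in N_i$. By oddness and \eqref{eq:sum}, it suffices that $P_r$ vanish on $[1-|c|,|c|]$. It vanishes on $[1-M,M-1]$, so we only need $P_r(M)=0$ when $|c|=M$. In that case $i\le v$. If $c=M$, then $M=x_i$ is a root. If $c=-M$, then $i>p$. Either $r>p$, and $M$ is a root of the first product, or $r\le p<i$, and $M=-x_i$ is a root of the last.
\end{proof}

\begin{proposition}\label{prop:indep}
The determinant of $(f_{ir})_{1\le i,r\le\ell}$ is nonzero.
\end{proposition}

\begin{proof}
Put $q\coloneqq\min\{p,v\}$, and evaluate all polynomials at the point
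\[
x_i=-(M+q-i)\quad(i\le q),\qquad x_i=M+i\quad(i>q).
\]
The numbers $u_i\coloneqq|x_i|$ are distinct positive integers. We claim that
\begin{equation}\label{eq:tri}
F_r(u_r)\ne0,\qquad\text{and}\qquad F_r(u_i)=0\quad\text{whenever }u_i<u_r.
\end{equation}
Since $f_{ir}=\pm F_r(u_i)$, the matrix is then triangular with nonzero diagonal, once the indices are ordered by the size of $u_i$.

If $r>v$, then $u_r=x_r>M$, and $u_i<u_r$ exactly when $i<r$. So \eqref{eq:tri} is immediate from Definition \ref{def:F}. If $r\le v$, the four products in $P_r$ have the following roots.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & r\le q & q<r\le v\\ \hline
t+c & [1-M,M-1] & [1-M,M]\\ \hline
t-x_j & \multicolumn{2}{c}{[1-M-q,-M]\cup[M+q+1,M+v]}\\ \hline
t+x_j-1 & [u_r+2,M+q] & [2-u_r,-M-q]\cup[M+1,M+q]\\ \hline
t+x_j & [-M-v,-M-q-1]\cup[M,u_r-1] & [-M-v,-u_r-1]
\end{array}
\]
Thus $P_r$ vanishes at all points of $[1-u_r,u_r]$ except exactly one. The exception is the endpoint $u_r$ if $r\le q$, and the endpoint $1-u_r$ if $r>q$. By \eqref{eq:sum}, $F_r(n)=0$ for $0\le n<u_r$, and $F_r(u_r)\ne0$.
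\end{proof}

\begin{example}
For $\B^{1,1}_2(1)$ the point is $(-1,3)$. There $P_1=t(t+1)(t-3)(t+3)$ and $P_2=(t+1)t(t-1)(t-2)(t-3)$. Hence $F_1(1)=-16$, $F_2(1)=0$ and $F_2(3)=24$.
\end{example}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:basis}}]
The Euler derivation $\theta_0$ lies in $D(\cc\B)$, and so do the others by Proposition \ref{prop:tangent}. Their coefficient determinant is $z^{1+\sum d_r}\det(f_{ir}(x/z))$, so they are independent by Proposition \ref{prop:indep}. To count $\B$, assign to the index $i$ the hyperplanes $x_i=c$ with $c\in N_i$, $x_j\pm x_i=0$ with $j<i$, and $x_i\pm x_j=1$ with $i<j\le v$. There are $|N_i|+2(\max\{i,v\}-1)=d_i$ of them. Hence $|\cc\B|=1+d_1+\dots+d_\ell$, and Theorem \ref{thm:saito} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

\begin{lemma}\label{lem:res}
Let $\ell\ge2$, $p'\coloneqq\min\{p,\ell-1\}$ and $k'\coloneqq\max\{k-1,1\}$. For some $H\in\B$ we have $\B^H=\B^{p',k'}_{\ell-1}(m+1)$, after renumbering the coordinates.
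\end{lemma}

\begin{proof}
If $k\ge2$, take $H=\{x_\ell=0\}$. As $v<\ell$, the other hyperplanes that involve $x_\ell$ either miss $H$ or restrict to some $x_i=0$, which is already present. The new parameters give the same $v$ and the same $N_1,\dots,N_{\ell-1}$, as required.

If $k=1$, put $s\coloneqq p'+1$. Take $H=\{x_s=-m\}$ if $p<\ell$, and $H=\{x_s=m\}$ if $p=\ell$. For $i<s$, the conditions $x_i\pm x_s\in\{0,1\}$ become $x_i\in\{\pm m,1\pm m\}$. They enlarge $N_i=[1-m,m]$ to $[-m,m+1]$. An index $i>s$ occurs only if $p<\ell$, and then $x_s\pm x_i\in\{0,1\}$ becomes $\pm x_i\in\{m,m+1\}$. This enlarges $N_i=[-m,m]$ to $[-m-1,m+1]$. The equations not involving $x_s$ are unchanged.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Theorem \ref{thm:basis}, $\cc\B$ is free with the stated exponents $1\le d_1\le\dots\le d_\ell$. The restriction in Lemma \ref{lem:res} preserves $m+\ell$, so by the same theorem its cone is free with exponents $1,d_1,\dots,d_{\ell-1}$. Repeat this until the cone is an arrangement of lines in a plane, and then restrict to one of the lines. The resulting flag shows that $\cc\B$ is flag-accurate. (At this last step the restriction is the origin of a line, with exponent $1$.)

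Suppose $k=\ell$, so that $v=1$. For $1\le i\le\ell+1$, let $\A_i$ consist of the hyperplanes of $\cc\B$ whose equations involve only $z,x_1,\dots,x_{i-1}$. It has rank $i$. Two distinct members of $\A_{i+1}\setminus\A_i$ have equations $x_i=\lambda$ and $x_i=\mu$, with
\[
\lambda,\mu\in\{\pm x_j\mid j<i\}\cup\{cz\mid c\in N_i\}.
\]
Their intersection lies in the hyperplane $\lambda=\mu$. This is one of $z=0$, $x_j=0$, $x_j=\pm x_{j'}$ or $x_j=\pm cz$, with $j,j'<i$ and $c\in N_i$. It belongs to $\A_i$ by \eqref{eq:nest}. So we have an M-chain, and $\cc\B$ is supersolvable.

Finally, suppose that $k<\ell$ and that $\cc\B$ has an M-chain $(\A_i)$. By Theorem \ref{thm:JT}, $|\A_2|$ is the sum of two of the exponents, so
\[
|\A_2|\ge2m+2\ell-1\ge5.
\]
The members of $\A_2$ meet in a flat $X$ of codimension two. If $X\subseteq H_\infty$, those other than $H_\infty$ come from parallel hyperplanes of $\B$. A parallel class has at most $2M+1$ members, so $|\A_2|\le2M+2=2m+2k\le2m+2\ell-2$. If $X\not\subseteq H_\infty$, the members of $\A_2$ come from hyperplanes of $\B$ whose normal lines are distinct and lie in one plane. Distinct lines among the normals of the forms $x_i$ and $x_i\pm x_j$ make an angle of at least $\pi/4$, so $|\A_2|\le4$. Both cases contradict the lower bound.
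\end{proof}

\end{document}
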